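# Presenting degenerate affine Schur algebras in every rank and over every ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan and Ivanov presented the degenerate affine Schur algebra $AS(n,r)$ as a quotient of the Yangian of $\mathfrak{gl}_n$ in characteristic zero for $n>r$, and conjectured the same presentation for all $n,r$. We prove a stronger statement. For all $n,r$ and over every commutative ring, $AS(n,r)$ is the quotient of a divided-power Yangian by a degree condition and by explicit relations involving only $T_{11}(u)$. We also classify the simple modules in every characteristic, determine the kernel for the Yangian of $\mathfrak{sl}_n$, and present the affine quantum Schur algebra over $\mathbb Q(v)$ for all $n\ge2$ and all $r$.

## 1. Introduction

Fix $n\ge1$ and $r\ge0$. Let $H_r$ be the degenerate affine Hecke algebra over a commutative ring $\Bbbk$, with $s_ix_i=x_{i+1}s_i+1$, and let $V=\Bbbk^n$. The degenerate affine Schur algebra is
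$$AS_\Bbbk(n,r)=\operatorname{End}_{H_r}(V^{\otimes r}\otimes_{\Bbbk S_r}H_r).$$
Let $Y$ be the Yangian of $\mathfrak{gl}_n$ over $\mathbb Q$. Drinfeld's construction [D] gives a homomorphism $\mathsf D_r:Y\to AS_{\mathbb Q}(n,r)$.

### Previous results

Over a field of characteristic zero, Brundan and Ivanov determine $\ker\mathsf D_r$ for $n>r$ [BI, Theorem 9.7] and conjecture the answer for $n\le r$ [BI, Conjecture 9.8]. They classify the simple modules in characteristic zero, and suggest in their introduction that the same classification holds in characteristic $p$. I know of no earlier resolution of either question. The closest related results are these.

- Doty and Giaquinto [DGi] present the ordinary Schur algebra. Song and Wang [SW] present a monoidal category of which $AS(n,r)$ is an idempotent truncation.
- The affine quantum Schur algebra has a Serre-type presentation for $n>r$ [DGr, Mc] and for $n=r$ [DDF, Theorem 5.3.5]. The case $n<r$ is left open in [DDF]. McGerty [Mc] presents the image of quantum affine $\mathfrak{sl}_n$ for all $n,r$.
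- The specialization at $v=1$ is a different algebra from $AS(n,r)$. Fu and Liu [FL] present it over $\mathbb Q$ for all $n,r$, and Fu [F] treats its integral form and its modular simple modules.
- Chang, Hu and Hu [CHH] construct divided-power $\mathbb Z[1/2]$-forms of the Yangians of classical simple Lie algebras. They classify the finite-dimensional simple modules of restricted Yangians for $p>3$.

### New results

Let $\Lambda$ be the set of compositions $\lambda\in\mathbb N^n$ of $r$, and let $1_\lambda$ be the weight idempotents. Split $x_1,\dots,x_r$ into consecutive blocks $X_1^\lambda,\dots,X_n^\lambda$ of sizes $\lambda_1,\dots,\lambda_n$.

Write $T_{ij}(u)=\delta_{ij}+\sum_{d\ge1}T_{ij}^{(d)}u^{-d}$ for the RTT generators of $Y$. Let $D_i(u)$ be the diagonal entries in the Gauss factorization of $T(u)$. Their coefficients commute, and $D_1(u)=T_{11}(u)$. Put $h_i=T_{ii}^{(1)}$ and $h=h_1+\dots+h_n$. Define $p_{i,d},c_{i,k}\in Y$ by
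$$\log D_i(u-i+1)=h_i\log(1+u^{-1})+\sum_{d\ge1}p_{i,d}\,\frac{u^{-d}-(u+1)^{-d}}{d},\tag{1}$$
$$\sum_{k\ge0}c_{i,k}t^k=\exp\sum_{d\ge1}(-1)^{d-1}p_{i,d}\,\frac{t^d}{d}.\tag{2}$$
The $c_{i,k}$ are analogues of the Cartan elements of [FM] and [CHH].

Let $Y_{\mathbb Z}\subset Y$ be the subring generated by all $c_{i,k}$, all $\binom{h_i}{k}$, and all $(T_{ij}^{(1)})^k/k!$ with $i\ne j$. Put $Y_\Bbbk=\Bbbk\otimes Y_{\mathbb Z}$.

**Theorem A.**

1. *The ring $Y_{\mathbb Z}$ is free over $\mathbb Z$ and spans $Y$ over $\mathbb Q$. It consists exactly of those $y\in Y$ with $\mathsf D_s(y)\in AS_{\mathbb Z}(n,s)$ for all $s\ge0$.*
2. *For all $n,r$ and every commutative ring $\Bbbk$, the map $\mathsf D_r:Y_\Bbbk\to AS_\Bbbk(n,r)$ is surjective. Its kernel is the two-sided ideal generated by*
$$\binom{h-r}{j}\quad(j\ge1),\qquad\quad\binom{h_1-k}{j}\,c_{1,k}\quad(j,k\ge0,\ j+k>r).\tag{3}$$
3. *If $\Bbbk$ is a field of characteristic zero, the kernel is generated by*
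$$h-r,\qquad\quad c_{1,k}\prod_{j=k}^{r}(h_1-j)\quad(k\ge0),\tag{4}$$
*where the product is empty for $k>r$. Conjecture 9.8 of [BI] holds for all $n,r$.*

The conjectured presentation imposes relations on every $D_i(u)$. Theorem A shows that those on $D_1(u)$ suffice, together with the degree condition.

**Theorem B.** *Let $\Bbbk$ be an algebraically closed field of any characteristic. The simple $AS_\Bbbk(n,r)$-modules are in bijection with the tuples $(f_1,\dots,f_n)$ of monic polynomials in $\Bbbk[u]$ such that*
$$f_n\mid f_{n-1}\mid\dots\mid f_1,\qquad \sum_i\deg f_i=r.$$
*The corresponding module has highest weight $\lambda=(\deg f_1,\dots,\deg f_n)$. Its $\lambda$-weight space is a line, on which $\prod_{x\in X_i^\lambda}(u+i-1-x)1_\lambda$ acts by $f_i(u)$.*

**Theorem C.** *Let $\Bbbk$ be a field of characteristic zero and $n\ge2$. For every $r$, the kernel of $\mathsf D_r$ on $Y(\mathfrak{sl}_n)$ is generated by the polynomials in the elements $h_i-h_{i+1}$ that vanish on $\Lambda$.*

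For $n>r$, Theorem C is contained in the proof of [BI, Theorem 9.7].

**Theorem D.** *Over $\mathbb Q(v)$, for all $n\ge2$ and all $r$, the affine quantum Schur algebra is the quotient of the quantum loop algebra of $\mathfrak{gl}_n$ by the relations (12) and (13) of Section 7. These involve only the commuting Cartan loop generators.*

The proof in [BI] uses a zero part of each $\lambda\in\Lambda$ to reduce to Drinfeld's equivalence, and so needs $n>r$. We pass instead to the current algebra. The main point there is Proposition 3.2, which rests on the fact that a generic matrix over $\overline{\mathbb F}_p[x]/(x^{N+1})$ is diagonalizable.

## 2. Conventions and quoted facts

Put $A=M_n(\mathbb Z[x])$, with matrix units $E_{ij}$, and $P=\mathbb Z[x_1,\dots,x_r]$. The invariant ring $P^\lambda=P^{S_\lambda}$ is the polynomial ring on the elementary symmetric polynomials $e_k(X_i^\lambda)$, $1\le k\le\lambda_i$.

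Write $\mathsf S=AS_{\mathbb Z}(n,r)$. Identifying the induced tensor space with $V^{\otimes r}\otimes P$ gives
$$\mathsf S\subset\operatorname{End}_P(V^{\otimes r}\otimes P)=A^{\otimes r}.$$
Let $v_\lambda=v_1^{\otimes\lambda_1}\otimes\dots\otimes v_n^{\otimes\lambda_n}$. We use four results of [BI].

**(F1)** [BI, Theorem 3.3]. We have $AS_\Bbbk(n,r)=\Bbbk\otimes\mathsf S$. For $f\in P^\lambda$ there is a unique $f1_\lambda\in1_\lambda\mathsf S1_\lambda$ sending $v_\lambda\otimes1$ to $v_\lambda\otimes f$.

**(F2)** [BI, §7]. The map $\mathsf D_r$ is the action on the tensor product of the evaluation representations $T_{ij}(u)\mapsto\delta_{ij}+E_{ij}/(u-x_p)$, $1\le p\le r$.

**(F3)** [BI, Theorem 8.8]. We have
$$\mathsf D_r(D_i(u))=\sum_{\lambda\in\Lambda}\ \prod_{x\in X_i^\lambda}\frac{u+i-x}{u+i-1-x}\,1_\lambda.$$

**(F4)** [BI, Theorem 10.3]. For each tuple $(f_i)$ as in Theorem B with $\Bbbk=\mathbb C$, the simple highest weight module on whose highest vector $D_i(u)$ acts by $f_i(u+1)/f_i(u)$ factors through $\mathsf D_r$.

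Filter $Y$ by giving $T_{ij}^{(d+1)}$ degree $d$. By the PBW theorem,
$$\operatorname{gr}Y=U_{\mathbb Q}:=U(\mathfrak{gl}_n(\mathbb Q[x])),$$
and the coefficients of $u^{-d-1}$ in $T_{ij}(u)$ and $D_i(u)$ have symbols $E_{ij}x^d$ and $E_{ii}x^d$ (see [BK]). We also write $h_i$ for $E_{ii}\in U_{\mathbb Q}$.

Filter $A^{\otimes r}$ by polynomial degree. Subgroups always carry the induced filtration. We repeatedly use that $N\subset N'$ and $\operatorname{gr}N=\operatorname{gr}N'$ imply $N=N'$.

By (F2), $\mathsf D_r$ is filtered, and its associated graded map is the standard action
$$\rho_r:U_{\mathbb Q}\to\mathbb Q\otimes A^{\otimes r},\qquad a\mapsto\sum_{p=1}^r1^{\otimes(p-1)}\otimes a\otimes1^{\otimes(r-p)}\quad(a\in A).$$
Modulo terms of lower degree, $s_i\in H_r$ acts by permuting tensor factors and variables simultaneously. Hence
$$\operatorname{gr}\mathsf S\subset\Gamma^r:=(A^{\otimes r})^{S_r}.\tag{5}$$

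## 3. The current algebra over $\mathbb Z$

### 3.1 An integral basis

Let $\alpha$ be a formal power series in commuting auxiliary variables, with coefficients in $A$ and constant term $1$. Put $g(\alpha)=\exp(\log\alpha)$, where the logarithm is computed in the matrix algebra and the exponential in $U_{\mathbb Q}$. The Baker–Campbell–Hausdorff formula and the definition of $\rho_s$ give
$$g(\alpha\beta)=g(\alpha)g(\beta),\qquad\rho_s(g(\alpha))=\alpha^{\otimes s}.\tag{6}$$

Let $\mathcal B=\{E_{ij}x^d\}$ be the standard basis of $A$. For finitely supported $m:\mathcal B\to\mathbb N$, put $|m|=\sum m_b$ and $t^m=\prod t_b^{m_b}$. Define $\gamma_m\in U_{\mathbb Q}$ by
$$g\Big(1+\sum_bt_b\,b\Big)=\sum_m\gamma_m\,t^m.$$
Then $\gamma_m$ is homogeneous of degree $\sum m_b\deg b$. It equals $\prod b^{m_b}/m_b!$ modulo products of fewer than $|m|$ Lie algebra elements, so the $\gamma_m$ form a basis of $U_{\mathbb Q}$.

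By (6), their $\mathbb Z$-span $U$ is a graded subring containing all coefficients of every $g(\alpha)$. It is the version for $\mathfrak{gl}_n[x]$ of Garland's form [G]; compare [F].

Call $m$ *diagonal* if it is supported on the elements $E_{ii}x^d$. The $\gamma_m$ with $m$ diagonal span a subring $U^0$. Let $K_r$ be the span of the $\gamma_m$ with $|m|>r$. Write $b^{[k]}$ for the coefficient of $t^k$ in $g(1+tb)$, and put $\bar c_{i,k}=(E_{ii}x)^{[k]}$.

**Lemma 3.1.**

(a) *The maps $\rho_s$ induce $U/K_r\cong\prod_{s\le r}\Gamma^s$. Moreover $U=\{y\in U_{\mathbb Q}:\rho_s(y)\in A^{\otimes s}\text{ for all }s\}$.*

(b) *For any total order on $\mathcal B$, the ordered products $\prod_bb^{[m_b]}$ form a basis of $U$.*

(c) *$U^0$ is the polynomial ring in the $\bar c_{i,k}$, $k\ge1$, over the ring of integer-valued polynomials in $h_1,\dots,h_n$. The ring $U$ is generated by $U^0$ and the elements $E_{ij}^k/k!$, $i\ne j$.*

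*Proof.* (a) By (6), $\rho_s(\gamma_m)$ is the coefficient of $t^m$ in $(1+\sum t_bb)^{\otimes s}$. It lies in $\Gamma^s$ and vanishes for $|m|>s$. For $|m|=s$ we obtain the basis of $\Gamma^s$ given by orbit sums. This triangularity proves the first claim. If $y=\sum y_m\gamma_m\notin U$, choose $m$ with $y_m\notin\mathbb Z$ and $s=|m|$ minimal. Then $\rho_s(y)\notin A^{\otimes s}$.

(b) We have $\prod(1+t_bb)=1+\sum t_bb+(\text{higher order terms})$. Apply $g$ and take the coefficient of $t^m$. This gives
$$\prod_bb^{[m_b]}\in\gamma_m+\sum_{|m'|<|m|}\mathbb Z\gamma_{m'}.$$
If $m$ is diagonal, only diagonal $m'$ occur. So the diagonal products also form a basis of $U^0$.

(c) We have $E_{ii}^{[k]}=\binom{h_i}{k}$. For fixed $i$, identify $E_{ii}x^d$, $d\ge1$, with the $d$th power sum in variables $y_1,y_2,\dots$. Then
$$(E_{ii}x^d)^{[k]}=e_k(y_1^d,y_2^d,\dots).$$
This is an integral polynomial in the algebraically independent elements $\bar c_{i,l}=e_l(y_1,y_2,\dots)$, which proves the description of $U^0$.

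For $i\ne j$ we have $(E_{ij}x^d)^{[k]}=(E_{ij}x^d)^k/k!$. This is the coefficient of $s^kt^k$ in
$$g(1+tE_{ii}x^d)\,g(1+sE_{ij})\,g(1+tE_{ii}x^d)^{-1}=\exp(sE_{ij}+st\,E_{ij}x^d).$$
The last claim now follows from (b). ∎

### 3.2 Diagonal elements generate

**Proposition 3.2.** *Let $J$ be a two-sided ideal of $U$, and let $s\ge0$. If $J$ contains $\gamma_m$ for all diagonal $m$ with $|m|=s$, then it contains $\gamma_m$ for all $m$ with $|m|=s$.*

*Proof.* Let $W_N$ be the span of the $\gamma_m$ of degree $N$ with $|m|=s$. It is a free abelian group of finite rank. Suppose $W_N\not\subset J$. Then there are a prime $p$ and a nonzero homomorphism $\phi:W_N\to\mathbb F_p$ that vanishes on $J\cap W_N$. Extend $\phi$ by zero on the other basis elements of $U$.

For $c=\sum c_bb$ write $c^m=\prod c_b^{m_b}$, and put
$$\Phi(c)=\sum_{|m|=s}\phi(\gamma_m)\,c^m.$$
This is a nonzero polynomial over $\mathbb F_p$ in the coordinates $c_b$ with $\deg b\le N$.

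Using only those $b$ with $\deg b\le N$, set
$$a=\sum_{b\text{ diagonal}}t_b\,b,\qquad\beta=1+\sum_{b\text{ off-diagonal}}t_b\,b.$$
By (6), $g(\beta)g(1+a)g(\beta)^{-1}=g(1+\beta a\beta^{-1})$. The part of degree $s$ in the diagonal variables is
$$g(\beta)\Big(\sum_{|m|=s}\gamma_m\,a^m\Big)g(\beta)^{-1}=\sum_{|m|=s}\gamma_m\,(\beta a\beta^{-1})^m.$$
Consider the coefficient of a monomial $t^{m'}$. The left side shows that it lies in $J$. The right side shows that it lies in $W_{N'}$, where $N'=\sum m'_b\deg b$. Hence $\phi$ kills it, and
$$\Phi(\beta a\beta^{-1})=0.$$

In this identity the coefficient of each monomial in the off-diagonal variables is a polynomial in the diagonal variables. We may therefore extend scalars to $\overline{\mathbb F}_p$ and replace $a$ by $a_0+a$, where $a_0=\operatorname{diag}(a_1,\dots,a_n)$ has distinct entries in $\overline{\mathbb F}_p$.

The formal map
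$$(t_b)\longmapsto\beta(a_0+a)\beta^{-1}-a_0\pmod{x^{N+1}}$$
has no constant term. Its linear part is $a+[\beta-1,a_0]$, which fixes the diagonal coordinates and multiplies the coordinate of $E_{ij}x^d$, $i\neq j$, by $a_j-a_i\ne0$. So the map is an invertible formal change of coordinates. It follows that $\Phi(a_0+c)=0$ identically in $c$, a contradiction. ∎

### 3.3 The kernel of $\rho_r$

Define a graded homomorphism $\chi=(\chi_\lambda):U^0\to\prod_{\lambda\in\Lambda}P^\lambda$ by
$$\chi_\lambda(h_i)=\lambda_i,\qquad\chi_\lambda(\bar c_{i,k})=e_k(X_i^\lambda).$$
For $y\in U^0$, the operator $\rho_r(y)$ sends $v_\lambda\otimes1$ to $v_\lambda\otimes\chi_\lambda(y)$. It commutes with $S_r$ and $P$, so these values determine it. Thus
$$U^0\cap\ker\rho_r=\ker\chi.\tag{7}$$

We need one elementary fact.

$(*)$ *For an integer $a<0$ and any $j_0\ge 0$, the numbers $\binom aj$ with $j\ge j_0$ generate the unit ideal of $\mathbb Z$.*

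Indeed, $(1+t)^a$ is not a polynomial modulo any prime.

**Lemma 3.3.** *The map $\chi$ is surjective. Its kernel is generated by the $\binom{h-r}{j}$ with $j\ge1$, and the $\binom{h_i-k}{j}\bar c_{i,k}$ with $1\le i\le n$ and $j+k>r$.*

*Proof.* Use Lemma 3.1(c) and impose the relations in turn.

The relations $\binom{h_i}{j}=0$ for $j>r$ replace the ring of integer-valued polynomials by the ring of all functions $\{0,\dots,r\}^n\to\mathbb Z$. The quotient of $U^0$ is then a product of copies of $\mathbb Z[\bar c_{i,k}]$ indexed by $\lambda\in\{0,\dots,r\}^n$.

The relations $\binom{h-r}{j}=0$ remove exactly the factors with $|\lambda|\ne r$. For $|\lambda|<r$ use $(*)$, and for $|\lambda|>r$ take $j=|\lambda|-r$.

Now consider the factor indexed by $\lambda\in\Lambda$. If $k\le\lambda_i$ and $j+k>r$, then $\binom{\lambda_i-k}{j}=0$ and no condition arises. If $k>\lambda_i$, then by $(*)$ the relations say exactly that $\bar c_{i,k}=0$. What remains is $P^\lambda$. ∎

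**Theorem 3.4.** *The map $\rho_r:U\to\Gamma^r$ is surjective. Its kernel is generated by the elements (3), with $\bar c_{1,k}$ in place of $c_{1,k}$.*

*Proof.* Surjectivity follows from Lemma 3.1(a). Let $J$ be the ideal generated by the stated elements. By (7) and Lemma 3.3, $J\subset\ker\rho_r$.

For $E=E_{ij}$ with $i\ne j$, the derivation $\operatorname{ad}E$ is locally nilpotent, and
$$\frac{(\operatorname{ad}E)^l}{l!}\,y=\sum_{a+b=l}(-1)^b\,\frac{E^a}{a!}\,y\,\frac{E^b}{b!}.$$
So $J$ is stable under $\exp(\pm\operatorname{ad}E)$, and hence under conjugation by $SL_n(\mathbb Z)$. Conjugating by signed permutation matrices shows that $J$ contains the generators in Lemma 3.3 for every $i$.

By (7), $J$ contains $U^0\cap\ker\rho_r$. In particular it contains every diagonal $\gamma_m$ with $|m|>r$. Proposition 3.2 now gives $K_r\subset J$.

Finally, $\binom{h-r}{j}$ maps to the scalar $\binom{s-r}{j}$ in the factor $\Gamma^s$ of $U/K_r$. By $(*)$, the ideal $J/K_r$ contains every factor with $s<r$. Therefore $J=\ker\rho_r$. ∎

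## 4. Proof of Theorem A

Define an algebra homomorphism $\sigma:\mathbb Q\otimes U^0\to Y$ by $E_{ii}\mapsto h_i$ and $E_{ii}x^d\mapsto p_{i,d}$ for $d\ge1$. By (2), $\sigma(\bar c_{i,k})=c_{i,k}$.

The coefficient of $u^{-d-1}$ in $\log D_i(u-i+1)$ differs from that in $D_i(u)$ by terms of filtered degree less than $d$. Also $(u^{-d}-(u+1)^{-d})/d=u^{-d-1}+\cdots$. By (1) and induction, $p_{i,d}$ has degree $d$ and symbol $E_{ii}x^d$. Thus *for homogeneous $y\in U^0$, the symbol of $\sigma(y)$ is $y$.*

We have
$$\log\frac{u+1-x}{u-x}=\log(1+u^{-1})+\sum_{d\ge1}x^d\,\frac{u^{-d}-(u+1)^{-d}}{d}.$$
Comparing this with (1) and (F3) gives
$$\mathsf D_r(\sigma(y))=\sum_\lambda\chi_\lambda(y)1_\lambda\qquad(y\in U^0).\tag{8}$$

**Part 1.** Let $Y'$ be the ring of those $y\in Y$ for which every $\mathsf D_s(y)$ is integral. The divided powers of the $T_{ij}^{(1)}$, $i\ne j$, lie in $Y'$. So does $\sigma(U^0)$, by (8). Hence $Y_{\mathbb Z}\subset Y'$. Parts (c) and (a) of Lemma 3.1 give the first and last inclusions in
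$$U\subset\operatorname{gr}Y_{\mathbb Z}\subset\operatorname{gr}Y'\subset U.$$
So $Y_{\mathbb Z}=Y'$ and $\operatorname{gr}Y_{\mathbb Z}=U$. Lifts of the $\gamma_m$ to $Y_{\mathbb Z}$ form a $\mathbb Z$-basis of $Y_{\mathbb Z}$ and a $\mathbb Q$-basis of $Y$.

**Part 2.** Since $\rho_r(U)=\Gamma^r$, the inclusion (5) gives
$$\operatorname{gr}\mathsf S=\Gamma^r,\qquad\mathsf D_r(Y_{\mathbb Z})=\mathsf S.\tag{9}$$
Let $K$ be the kernel of $\mathsf D_r$ on $Y_{\mathbb Z}$, and let $I$ be the ideal generated by (3). The elements (3) are the images under $\sigma$ of the homogeneous generators in Theorem 3.4. So $I\subset K$ by (8), and the ideal $\operatorname{gr}I$ of $U$ contains those generators. Therefore
$$\ker(\rho_r|_U)\subset\operatorname{gr}I\subset\operatorname{gr}K\subset\ker(\rho_r|_U),$$
and $I=K$. The statement over $\Bbbk$ follows from (F1) and right exactness of the tensor product.

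**Part 3.** In characteristic zero, (3) and (4) generate the same ideal.

We recall the algebra $Y_{n,r}$ of [BI, §9]. It is generated by $\bigoplus_{\lambda\in\Lambda}(\Bbbk\otimes P^\lambda)1_\lambda$ and by symbols $1_\lambda a1_\mu$, for $a\in Y_\Bbbk$ of weight $\lambda-\mu$. The symbols multiply as in the idempotented form of $Y_\Bbbk$, with $1_\mu=0$ for $\mu\notin\Lambda$. In addition,
$$1_\lambda D_i(u)1_\lambda=\prod_{x\in X_i^\lambda}\frac{u+i-x}{u+i-1-x}\,1_\lambda.$$
The conjecture says that the induced surjection $\overline{\mathsf D}:Y_{n,r}\to AS_\Bbbk(n,r)$ is an isomorphism.

(We have made two points explicit. The convention $1_\mu=0$ for $\mu\notin\Lambda$ is stated in [BI, §2] for the finite analogue and is used in the proof of their Theorem 9.7. The shift by $i-1$ is omitted in their displayed relation but is required by (F3). It only translates the variables.)

Let $\pi:Y_\Bbbk\to Y_{n,r}$ be the homomorphism $a\mapsto\sum_\mu a1_\mu$, so that $\overline{\mathsf D}\pi=\mathsf D_r$. The calculation proving (8) also gives $\pi(\sigma(y))=\sum_\lambda\chi_\lambda(y)1_\lambda$. By Lemma 3.3, the image of $\pi$ contains every $P^\lambda1_\lambda$, so $\pi$ is surjective. The same formula shows that $\pi$ kills (3). By Part 2, $\ker\mathsf D_r\subset\ker\pi$, so $\overline{\mathsf D}$ is injective. ∎

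## 5. Simple modules in every characteristic

Order $\Lambda$ lexicographically. Let $J_\lambda\subset\mathsf S$ and $\bar J_\lambda\subset\Gamma^r$ be the ideals generated by the $1_\mu$ with $\mu>\lambda$. Put
$$R_\lambda=1_\lambda(\mathsf S/J_\lambda)1_\lambda.$$
For a permutation matrix $w$, the unit $w^{\otimes r}$ conjugates $1_\mu$ to $1_{w\mu}$, both in $\mathsf S$ and in $\Gamma^r$. So $R_\lambda=0$ unless $\lambda$ is a partition.

Let $\lambda$ be a partition, and set $\lambda_{n+1}=0$. Let $\pi_i(u)$ be a generic monic polynomial of degree $\lambda_i-\lambda_{i+1}$. Let $Q_\lambda$ be the polynomial ring over $\mathbb Z$ on the non-leading coefficients of $\pi_1,\dots,\pi_n$. Define $\theta_0,\theta:P^\lambda\to Q_\lambda$ by
$$\theta_0\Big(\prod_{x\in X_i^\lambda}(u-x)\Big)=\pi_i(u)\cdots\pi_n(u)=\theta\Big(\prod_{x\in X_i^\lambda}(u+i-1-x)\Big).$$

Put $C_i(t)=\prod_{x\in X_i^\lambda}(1+tx)$. Then $\theta_0$ is surjective, and its kernel is generated by the homogeneous elements
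$$\kappa_{i,k}=[t^k]\,\frac{C_i(t)}{C_{i+1}(t)}\qquad(i<n,\ k>\lambda_i-\lambda_{i+1}).$$
Indeed, modulo these elements each $C_i/C_{i+1}$ is a polynomial of degree at most $\lambda_i-\lambda_{i+1}$. The coefficients of these polynomials and of $C_n$ define an inverse map from $Q_\lambda$.

The map $\theta$ differs from $\theta_0$ by a translation of the variables. So $\theta$ is surjective and $\operatorname{gr}\ker\theta=\ker\theta_0$.

**Theorem 5.1.** *For a partition $\lambda$, the map $P^\lambda\to R_\lambda$, $f\mapsto f1_\lambda$, is surjective with kernel $\ker\theta$. Thus $R_\lambda\cong Q_\lambda$.*

*Proof.* Let $I_\lambda$ be the kernel. For $f=\chi_\lambda(y)$ put $\bar f=\rho_r(y)1_\lambda$, which depends only on $f$. If $f$ is homogeneous, then $\bar f$ is the symbol of $f1_\lambda$, by (8).

*Step 1: surjectivity.* In Lemma 3.1(b), put the strictly lower triangular elements first, then the diagonal ones, then the strictly upper triangular ones. A nontrivial upper triangular factor raises $\lambda$ to a larger weight. Hence
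$$1_\lambda\Gamma^r1_\lambda\subset\{\bar f:f\in P^\lambda\}+\bar J_\lambda.$$
By (9), $\bar J_\lambda\subset\operatorname{gr}J_\lambda$. Induction on $d$ gives
$$1_\lambda\,\mathsf S_{\le d}\,1_\lambda\subset P^\lambda_{\le d}\,1_\lambda+J_\lambda.\tag{10}$$

*Step 2: $\ker\theta_0\subset\operatorname{gr}I_\lambda$.* We use a form of Garland's identity. In rows and columns $i,i+1$, with $z=1+tx$,
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\tx&1\end{pmatrix}=\begin{pmatrix}1&0\\tx/z&1\end{pmatrix}\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}\begin{pmatrix}1&1/z\\0&1\end{pmatrix}.$$
Take $r$th tensor powers and multiply by $1_\lambda$ on both sides. Modulo $\bar J_\lambda$, the two unipotent factors on the right can be dropped. The right side becomes $\overline{C_i(t)/C_{i+1}(t)}$.

The coefficient of $t^k$ on the left factors through the weight $(\dots,\lambda_i-k,\lambda_{i+1}+k,\dots)$, and is zero if this weight is not in $\Lambda$. If $k>\lambda_i-\lambda_{i+1}$, swapping the two displayed entries gives a weight larger than $\lambda$. Hence $\bar\kappa_{i,k}\in\bar J_\lambda$.

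It follows that $\kappa_{i,k}1_\lambda$ is congruent modulo $J_\lambda$ to an element of $1_\lambda\mathsf S_{\le k-1}1_\lambda$. By (10), $\kappa_{i,k}\in\operatorname{gr}I_\lambda$.

*Step 3: $I_\lambda\subset\ker\theta$.* Take any homomorphism $\epsilon:Q_\lambda\to\mathbb C$, and put $f_i=\epsilon(\pi_i\cdots\pi_n)$. The module in (F4) has highest weight $\lambda$, so $J_\lambda$ kills it. By (1), $p_{i,d}$ acts on its highest vector by $\sum_a(a+i-1)^d$, summed over the roots $a$ of $f_i$ with multiplicity. By (8), each $f1_\lambda$ acts there by $\epsilon(\theta(f))$. So $\epsilon(\theta(I_\lambda))=0$ for every $\epsilon$, and $\theta(I_\lambda)=0$.

Steps 2 and 3 give $\operatorname{gr}I_\lambda=\operatorname{gr}\ker\theta$, and hence $I_\lambda=\ker\theta$. ∎

*Proof of Theorem B.* The simple modules with largest weight $\lambda$ are the simple $\Bbbk\otimes(\mathsf S/J_\lambda)$-modules not killed by $1_\lambda$. Idempotent truncation $L\mapsto1_\lambda L$ puts them in bijection with the simple $\Bbbk\otimes R_\lambda$-modules.

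There are none unless $\lambda$ is a partition. In that case Theorem 5.1 and the Nullstellensatz show that they are one-dimensional, and are indexed by the choices of monic $\pi_i\in\Bbbk[u]$ of degree $\lambda_i-\lambda_{i+1}$. Put $f_i=\pi_i\cdots\pi_n$. ∎

## 6. Proof of Theorem C

The statement is defined over $\mathbb Q$ and is unaffected by field extension, so take $\Bbbk=\mathbb C$. We have $\operatorname{gr}Y(\mathfrak{sl}_n)=U':=U(\mathfrak{sl}_n[x])$ [BT, §6].

Let $J\subset U'$ be the ideal generated by the polynomials in the statement. They have filtered degree zero and act as zero on tensor space. As in Section 4, it suffices to prove $U'\cap\ker\rho_r\subset J$. This graded statement is closely related to the Peter–Weyl theorem of [FKM]; we prove it directly.

**A rational representation.** In $U'/J$ the Cartan subalgebra of $\mathfrak{sl}_n$ acts semisimply, with weights coming from $\Lambda$. The root vectors of $\mathfrak{sl}_n$ are therefore nilpotent. By PBW, each graded piece of $U'/J$ is finite-dimensional.

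Fix $N$ and put $B=\mathbb C[x]/(x^{N+1})$. Then $M=U'/(J+U'_{>N})$ is a finite-dimensional $\mathfrak{sl}_n(B)$-module on which $x\,\mathfrak{sl}_n(B)$ acts nilpotently. It therefore integrates to a rational representation of $G=SL_n(B)$.

A scalar matrix $\zeta\in SL_n(\mathbb C)$ acts by $\zeta^r$. Letting every $z\in\mathbb C^\times$ act by $z^r$ extends the action to
$$\widetilde G=\mathbb C^\times G=\{g\in M_n(B):\det g\in\mathbb C^\times\}.$$
The weights of the diagonal torus of $GL_n(\mathbb C)$ on $M$ then lie in $\Lambda$.

**A prime ideal.** Write $\det g=\sum_{j=0}^N\delta_j(g)x^j$. The equations $\delta_0=\dots=\delta_N=0$ define the $N$th jet scheme $Z$ of the hypersurface of singular matrices. That hypersurface has rational singularities [W, §6.1]. The jet schemes of a locally complete intersection variety with rational singularities are irreducible and reduced [Mu, Theorem 0.1 and Proposition 1.5]. Hence the ideal $(\delta_0,\dots,\delta_N)$ is prime.

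The points of $Z$ whose reduction modulo $x$ has rank $n-1$ form a nonempty open subset. By row and column reduction, this subset is $G\operatorname{diag}(0,1,\dots,1)G$.

**Matrix coefficients are polynomial.** Let $f$ be a matrix coefficient of $M$. On $\widetilde G$ write $f=F/\delta_0^k$, with $F$ a polynomial on $M_n(B)$ and $k\ge0$ minimal. For $g,g'\in G$, the function
$$t\mapsto f(g\operatorname{diag}(t,1,\dots,1)g')$$
is a polynomial, because the weights lie in $\Lambda$.

If $k>0$, it follows that $F$ vanishes on $G\operatorname{diag}(0,1,\dots,1)G$. Then $F\in(\delta_0,\dots,\delta_N)$. Since $\delta_1,\dots,\delta_N$ vanish on $\widetilde G$, we can cancel a factor $\delta_0$, contradicting minimality.

Thus $f$ is the restriction of a polynomial. As $f(zg)=z^rf(g)$, we may take this polynomial homogeneous of degree $r$. So $f(g)=\psi(g^{\otimes r})$ for a linear form $\psi$ on $M_n(B)^{\otimes r}$, the tensor power being over $\mathbb C$.

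Differentiating on $G$ shows that every $y\in U'\cap\ker\rho_r$ acts as zero on $M$. Hence $y\in J+U'_{>N}$ for every $N$. Since $J$ is graded, $y\in J$. ∎

## 7. The quantum case

Let $\mathbb F=\mathbb Q(v)$, $n\ge2$, and $[m]=(v^m-v^{-m})/(v-v^{-1})$. Let $\mathbf U'$ be the quantum loop algebra of $\mathfrak{sl}_n$, with its torus enlarged to $k_1^{\pm1},\dots,k_n^{\pm1}$. Its Drinfeld generators $\xi^\pm_{i,s}$ ($s\in\mathbb Z$) and $\eta_{i,m}$ ($m\ne0$) satisfy the relations of [CP, §12.2]. In particular
$$[\eta_{i,m},\xi^\pm_{j,s}]=\pm\frac{[ma_{ij}]}{m}\,\xi^\pm_{j,s+m},\qquad[\xi^+_{i,s},\xi^-_{j,s'}]=\delta_{ij}\frac{\varphi^+_{i,s+s'}-\varphi^-_{i,s+s'}}{v-v^{-1}},$$
where $(a_{ij})$ is the Cartan matrix and
$$\sum_{m\in\mathbb Z}\varphi^\pm_{i,\pm m}t^m=(k_ik_{i+1}^{-1})^{\pm1}\exp\Big(\pm(v-v^{-1})\sum_{m>0}\eta_{i,\pm m}t^m\Big).$$

The quantum loop algebra of $\mathfrak{gl}_n$ is $\mathbf U=\mathbf U'\otimes\mathbb F[z_m:m\ne0]$, with the $z_m$ central and primitive [DDF, Chapter 2]. It acts on $\Omega=\mathbb F^n[x^{\pm1}]$ by
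$$\xi^+_{i,s}=(v^ix)^sE_{i,i+1},\qquad\xi^-_{i,s}=(v^ix)^sE_{i+1,i},\qquad k_j=v^{E_{jj}},\qquad z_m=x^m.$$
Its image in $\operatorname{End}(\Omega^{\otimes r})$ is the affine quantum Schur algebra [DDF, Theorem 3.8.1].

Let $\mathcal O=\mathbb Q[v]_{(v-1)}$. In this section, define $p_{i,m}\in\mathbf U$ by
$$\sum_ip_{i,m}=z_m,\qquad\eta_{i,m}=\frac{[m]}{m}\big(v^{(i-1)m}p_{i,m}-v^{(i+1)m}p_{i+1,m}\big).$$
This linear system is invertible over $\mathcal O$, since it is invertible at $v=1$. Substituting into it shows that $p_{i,m}$ acts on $\Omega$ by $E_{ii}x^m$, and that
$$[p_{j,m},\xi^\pm_{i,s}]=\pm(\delta_{j,i}-\delta_{j,i+1})\,v^{-im}\,\xi^\pm_{i,s+m}.\tag{11}$$

Define $c^\pm_{i,k}$ by (2), with $p_{i,\pm d}$ in place of $p_{i,d}$. The relations of Theorem D are
$$k_1\cdots k_n=v^r,\qquad\prod_{j=0}^r(k_i-v^j)=0,\tag{12}$$
$$c^\pm_{i,k}1_\lambda=0\quad(k>\lambda_i),\qquad c^+_{i,\lambda_i}c^-_{i,k}1_\lambda=c^+_{i,\lambda_i-k}1_\lambda\quad(1\le k\le\lambda_i).\tag{13}$$
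Here $1\le i\le n$, and the $1_\lambda$, $\lambda\in\Lambda$, are the idempotents with $k_i1_\lambda=v^{\lambda_i}1_\lambda$ provided by (12).

As relations on the commuting generators $k_i^{\pm1}$ and $p_{i,m}$, they present the algebra $\prod_\lambda\mathbb F[x_1^{\pm1},\dots,x_r^{\pm1}]^{S_\lambda}$, with
$$p_{i,m}1_\lambda=\sum_{x\in X_i^\lambda}x^m\,1_\lambda.$$

We use two standard facts about the classical limit.

(i) The Drinfeld generators preserve the lattice $L=(\mathcal O^n[x^{\pm1}])^{\otimes r}$. They act on $L/(v-1)L$ as the corresponding elements of the loop algebra (see [Be]).

(ii) The Drinfeld relations at $v=1$, restricted to nonnegative indices, present $U(\mathfrak{sl}_n[x])$. This is also the graded form of Drinfeld's presentation of the Yangian (see [BK, §5]).

*Proof of Theorem D.* Let $\mathbf B$ be the quotient of $\mathbf U$ by (12) and (13). We show that $\mathbf B$ acts faithfully on $\Omega^{\otimes r}$.

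*Step 1: the relations hold on $\Omega^{\otimes r}$.* Extend scalars along an embedding $\mathbb F(x_1,\dots,x_r)\subset\mathbb C$. We obtain a tensor product of $n$-dimensional evaluation modules. Joint generalized eigenvalues of the $\eta_{i,m}$ add under tensor product, by the multiplicativity of $q$-characters [FR].

Hence the joint eigenvalues of the $k_i$ and $p_{i,m}$ are indexed by $(i_1,\dots,i_r)\in\{1,\dots,n\}^r$. They are
$$k_i\mapsto v^{\#\{p\,:\,i_p=i\}},\qquad p_{i,m}\mapsto\sum_{p\,:\,i_p=i}x_p^m.$$
These $n^r$ characters are distinct, so the operators are simultaneously diagonalizable. Each character satisfies (12) and (13).

*Step 2: the nonnegative part acts faithfully.* The algebra $\mathbf B$ is graded by loop degree. Let $\mathbf B^+$ be its $\mathcal O$-subalgebra generated by the $1_\lambda$, the $\xi^\pm_{i,s}$ with $s\ge0$, and the $p_{i,m}$ with $m>0$.

The degree zero part of $\mathbf B^+$ is spanned by products of a word in the $\xi^-_{i,0}$, a word in the $\xi^+_{i,0}$, and some $1_\lambda$. Only finitely many of these are nonzero, since $\Lambda$ is finite. A word of degree $d$ contains at most $d$ generators of positive degree. So every graded piece of $\mathbf B^+$ is finitely generated over $\mathcal O$. In particular
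$$\bigcap_{l}(v-1)^l\mathbf B^+=0.$$

By (ii) there is a surjection $U_{\mathbb Q}\to\mathbf B^+/(v-1)\mathbf B^+$ with
$$E_{i,i+1}x^s\mapsto\xi^+_{i,s},\quad E_{i+1,i}x^s\mapsto\xi^-_{i,s},\quad E_{ii}\mapsto\sum_\lambda\lambda_i1_\lambda,\quad E_{ii}x^m\mapsto p_{i,m}\ \ (m>0).$$
By (12) and (13) it kills the generators of $\ker\rho_r$ in Theorem 3.4. By (i), its composite with the action on $L/(v-1)L$ is $\rho_r$, with the variables inverted. Hence $\mathbf B^+/(v-1)\mathbf B^+$ acts faithfully on $L/(v-1)L$.

Suppose $y\in\mathbf B^+$ acts as zero on $L$. Then $y=(v-1)y'$ with $y'\in\mathbf B^+$, and $y'$ also acts as zero. Repeating this gives $y=0$. So $\mathbb F\mathbf B^+$ acts faithfully.

*Step 3: localization.* Put $w_i=\sum_\lambda c^+_{i,\lambda_i}1_\lambda\in\mathbf B^+$, which is invertible in $\mathbf B$ by (13). The product $w=w_1\cdots w_n$ corresponds to $x_1\cdots x_r$. By Newton's identities it is a polynomial in $z_1,\dots,z_r$, so it is central.

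Let $c_i(t)=\sum_kc^+_{i,k}t^k$. Exponentiating (11) gives
$$c_i(t)\,\xi^+_{i,s}=(\xi^+_{i,s}+tv^{-i}\xi^+_{i,s+1})\,c_i(t).$$
Multiply by $1_\lambda$ on the right, take the coefficient of $t^{\lambda_i+1}$, and sum over $\lambda$. This gives the first formula below. The second follows in the same way from $c_{i+1}(t)$:
$$\xi^+_{i,s}=v^{-i}w_i^{-1}\xi^+_{i,s+1}w_i,\qquad\xi^-_{i,s}=v^{-i}w_{i+1}^{-1}\xi^-_{i,s+1}w_{i+1}.$$

The $w_i^{-1}$ and the $p_{i,m}$ with $m<0$ lie in $\mathbb F\mathbf B^+[w^{-1}]$. By descending induction on $s$, so do all $\xi^\pm_{i,s}$. Thus $\mathbf B=\mathbb F\mathbf B^+[w^{-1}]$.

If $y\in\mathbf B$ acts as zero, then so does $w^ly$, which lies in $\mathbb F\mathbf B^+$ for large $l$. Step 2 gives $y=0$. ∎
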